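\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kb}{\mathsf{K}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title[Magnitude function of nonsmooth domains]{On the magnitude function of nonsmooth domains in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

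\begin{abstract}
We determine the large-scale behavior of the magnitude function $\M_X(R)=\mathrm{mag}(R\cdot X)$ for nonsmooth sets $X\subset\R^n$, in every dimension $n\geq2$. Lipschitz domains have a two-term expansion. All convex bodies, and more generally all Lipschitz domains of positive reach, have a three-term expansion. The third coefficient is a multiple of the intrinsic volume $V_{n-2}$ plus an integral over the edges of $X$. The edge term is nontrivial in every dimension, and we compute it in odd dimensions. In $\R^3$ a convex body satisfies the Leinster--Willerton formula up to $o(R)$ if and only if its edges have length zero. For polyhedra $\M_X$ is a polynomial up to an exponentially small error, and for every compact set it is meromorphic in $\C$.
\end{abstract}

\maketitle

\section{Introduction}

Leinster's \emph{magnitude} \cite{leinster} is an invariant of metric spaces modelled on the Euler characteristic of a category; see \cite{leinmeck} for a survey. For a finite set $X\subset\R^n$ it is the sum of the entries of the inverse of the matrix $(\e^{-|x-y|})_{x,y\in X}$. For a compact set it is the supremum of the magnitudes of the finite subsets. Put $\mu:=\frac{n+1}{2}$, and let $\omega_n$ be the volume of the unit ball. Meckes \cite{meckes} proved that every compact $X\subset\R^n$ satisfies
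\begin{equation}\label{capacity}
n!\omega_n\,\mathrm{mag}(X)=\inf\left\{\|(1-\Delta)^{\mu/2}u\|^2_{L^2(\R^n)}: u\in H^\mu(\R^n),\ u=1\text{ on }X\right\}.
\end{equation}

Leinster and Willerton \cite{leinwill} conjectured that for convex $X$ the magnitude function $\M_X(R):=\mathrm{mag}(R\cdot X)$ equals
\begin{equation}\label{lw}
\sum_{k=0}^n\frac{V_k(X)}{k!\omega_k}R^k,
\end{equation}
where $V_k$ are the intrinsic volumes. Barcel\'o and Carbery \cite{barcarbs} confirmed the leading term for all compact sets and the whole formula for the ball in $\R^3$, but refuted it for the ball in $\R^5$. For \emph{smooth} domains in odd dimensions, Gimperlein and Goffeng \cite{gg} showed that $\M_X$ is meromorphic in $\C$ and that $n!\omega_n\M_X(R)\sim\sum_jc_j(X)R^{n-j}$ as $R\to\infty$, with
\begin{equation}\label{smooth}
c_0=\vol_n(X),\qquad c_1=\mu\vol_{n-1}(\partial X),\qquad c_2=\frac{\mu^2}{2}(n-1)\int_{\partial X}H\,\rd S=\pi\mu^2V_{n-2}(X).
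\end{equation}
Here $H$ is the mean curvature. With Louca \cite{ggl1,ggl2} they extended the expansion to smooth domains in all dimensions and to manifolds. In odd dimensions $c_3$ is not a multiple of an intrinsic volume \cite{willmore}.

These expansions come from a symbol calculus, which needs many derivatives of $\partial X$. Problem D of \cite{gg} asks for an extension to convex domains of low regularity. For a general convex body, or even for a square or a cube, the large-scale results that we know of are the leading term \cite{barcarbs} and Meckes' upper bound in terms of intrinsic volumes \cite{meckes20}. We prove a three-term expansion for every convex body and find that the formula for $c_2$ in \eqref{smooth} acquires a new term.

Some terminology is needed. A \emph{Lipschitz domain} is a compact set which near each boundary point is, in suitable orthonormal coordinates, the subgraph of a Lipschitz function. A closed set has \emph{reach} at least $r$ if every point at distance less than $r$ has a unique nearest point in it. Convex bodies (compact convex sets with interior points) and $C^{1,1}$ domains are Lipschitz domains of positive reach. For such a domain the intrinsic volumes are defined by the Steiner formula
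$$\vol_n\{x:\operatorname{dist}(x,X)\leq t\}=\sum_{j=0}^n\omega_jV_{n-j}(X)t^j\quad\text{for small }t\geq0.$$
The \emph{edge set} $E(X)$ consists of the points $y\in\partial X$ whose normal cone is two-dimensional, and $\theta(y)\in(0,\pi)$ denotes the angle of that cone. A \emph{polyhedral set} is a finite union of finite intersections of closed half-spaces. We write $T_yX$ for the tangent cone at $y$, and $L(T):=\{v:T+v=T\}$ for a cone $T$. Finally, $\beta_n:(0,\pi)\to\R$ is the function, depending only on $n$, which Definition \ref{defbeta} associates with infinite wedges.

\begin{thm}\label{main}
Let $n\geq2$ and let $X\subset\R^n$ be compact and nonempty.
\begin{enumerate}
\item[a)] $\M_X$ extends meromorphically to $\C$. It is holomorphic at $0$ and in the sector $|\arg R|<\frac{\pi}{n+1}$.
\item[b)] If $X$ is a Lipschitz domain, then as $R\to+\infty$
$$n!\omega_n\M_X(R)=\vol_n(X)R^n+\mu\vol_{n-1}(\partial X)R^{n-1}+o(R^{n-1}).$$
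\item[c)] If $X$ is a Lipschitz domain of positive reach, for instance any convex body, then
$$n!\omega_n\M_X(R)=\vol_n(X)R^n+\mu\vol_{n-1}(\partial X)R^{n-1}+c_2(X)R^{n-2}+o(R^{n-2}),$$
where, with an absolutely convergent integral,
$$c_2(X)=\pi\mu^2V_{n-2}(X)+\int_{E(X)}\Big(\beta_n(\theta(y))-\frac{\mu^2}{2}\theta(y)\Big)\rd\Hm^{n-2}(y).$$
\item[d)] There is a function $\gamma_n$ on polyhedral cones such that for polyhedral $X$ and some $c=c(X)>0$
$$n!\omega_n\M_X(R)=\sum_{k=0}^nR^k\int_{\{y\in X:\,\dim L(T_yX)=k\}}\gamma_n(T_yX)\,\rd\Hm^k(y)+O(\e^{-cR}).$$
Its values on $\R^n$, on a half-space and on a convex wedge with normal angle $\theta$ are $1$, $\mu$ and $\beta_n(\theta)$.
\item[e)] As $\theta\to0$, $\beta_n(\theta)=\frac{\mu^2}{2}\theta+o(\theta)$. For even $n$, $(\pi-\theta)\beta_n(\theta)$ has a nonzero limit of sign $(-1)^{n/2+1}$ as $\theta\to\pi$. For odd $n$, $\beta_n(\theta)=\frac{\mu^2}{2}\theta-\frac{\mu}{3\pi}\theta^2+O(\theta^3)$. For $n=3$ and all $\theta\in(0,\pi)$,
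\begin{equation}\label{beta3}
\beta_3(\theta)=2\theta-4\int_0^\infty\frac{\tau^2}{1+\tau^2}\left(1-\tanh\Big(\frac{\pi\tau}{2}\Big)\frac{\cosh((\pi+\theta)\tau)+\cos\theta}{\sinh((\pi+\theta)\tau)-\tau\sin\theta}\right)\rd\tau<2\theta.
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{corlw}
For every $n\geq2$, the first two coefficients of $\M_X$ are universal multiples of $V_n$ and $V_{n-1}$ on the class of all convex bodies. The third is a universal multiple of $V_{n-2}$ on convex bodies with $C^1$ boundary, but not on all convex bodies. For a convex body in $\R^3$, the coefficient of $R$ is at most $V_1(X)/2$, and $\M_X(R)$ agrees with \eqref{lw} up to $o(R)$ if and only if $\Hm^1(E(X))=0$.
\end{cor}

\begin{proof}
If $c_2$ were a fixed multiple of $V_{n-2}$, the ball would force the factor to be $\pi\mu^2$. Each $\theta\in(0,\pi)$ is the constant edge angle of an intersection of two balls. Part c) would then give $\beta_n(\theta)=\mu^2\theta/2$ for all $\theta$, contradicting e). The other statements are immediate from c) and \eqref{beta3}.
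\end{proof}

\begin{remark}
No piecewise smoothness is assumed in c). The edges may be dense in $\partial X$, and the mean curvature may have a singular part outside $E(X)$. The theorem says that such a part contributes with the same constant as smooth curvature. For $C^{1,1}$ domains $E(X)$ is empty and we recover \eqref{smooth}; the proof does not use the smooth case.
\end{remark}

\begin{remark}
Parts b)--e) are the main contribution. Part a) adapts the Fredholm argument of \cite{ggl1,ggl2}, where $\M_X$ is continued to $\C\setminus\{0\}$ for domains; it is noted in \cite{ggl2} that their framework allows $C^0$ boundaries. Part b) is analogous to Brown's theorem on the heat trace of Lipschitz domains \cite{brown}. Corner terms in the heat content of polygons were found by van den Berg and Srisatkunarajah \cite{vdbs}, and our use of the Kontorovich--Lebedev transform follows that tradition. The free heat flow out of a set of positive reach is studied in \cite{dfm}.
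\end{remark}

\subsection*{Outlook}
The following questions are not settled here.
\begin{enumerate}
\item[A)] Parts b)--d) concern real $R$. In which complex sectors do they hold?
\item[B)] Is there a closed formula for $\beta_n$ when $n$ is even?
\item[C)] Is $\beta_n(\theta)<\mu^2\theta/2$ for all $\theta$ and all odd $n$?
\end{enumerate}

\subsection*{Contents of the paper}
Section \ref{secbvp} writes magnitude as the integral of a potential and shows that this potential depends locally on the set, up to exponentially small errors. Section \ref{sechalf} computes its first variation at a half-space under perturbations which are merely continuous. This replaces the symbol calculus. In Section \ref{secasy} we compare the potential with a function of the distance to the set. The difference is bounded by a local average of the mean curvature measure, so the third coefficient can be found by dominated convergence with respect to that measure. Parts b), c) and d) are proved there. Part a) is proved in Section \ref{secmero}, and part e) in Lemma \ref{smallangle} and Appendix \ref{appedge}.

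\medskip
\noindent\emph{Notation:} $\jb{x}:=(1+|x|^2)^{1/2}$, $d_K$ is the distance to $K$, $\Hm^k$ is Hausdorff measure, $\|\cdot\|_s$ is the norm of $H^s(\R^n)$, and $\jb{\cdot,\cdot}$ is the bilinear distributional pairing. We write $x=(x',t)\in\R^{n-1}\times\R$, with dual variables $(\xi',\tau)$. The relation $a\lesssim b$ means $a\leq Cb$. The constants $c,C>0$ may change from line to line.

\section{Magnitude and the exterior boundary value problem}\label{secbvp}

In this section $K\subseteq\R^n$ is any closed set, and constants depend only on $n$. Put $A:=(1-\Delta)^\mu$. Elements of $H^\mu(\R^n)$ are H\"older continuous, so $\mathcal V_K:=\{v\in H^\mu(\R^n):v|_K=0\}$ is a closed subspace.

\subsection{The potential of a closed set}
The Green operator $G_K:H^{-\mu}\to\mathcal V_K$ is defined by $\jb{AG_Kf,v}=\jb{f,v}$ for all $v\in\mathcal V_K$. Fix a partition of unity $\chi_i=\chi_0(\cdot-i)$, $i\in\Z^n$, with $\chi_0\in C_c^\infty$. Recall that $\|v\|_s^2$ is comparable to $\sum_i\|\chi_iv\|_s^2$.

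\begin{lem}\label{ct}
$\|\chi_iG_K\chi_j\|_{H^{-\mu}\to H^\mu}+\|\chi_iA\chi_j\|_{H^\mu\to H^{-\mu}}\lesssim\e^{-c|i-j|}$.
\end{lem}

\begin{proof}
We use the argument of Combes and Thomas \cite{ct}. For $b\in\C^n$ with $|b|<2c$ and $c$ small, the Fourier multiplier $A_b$ with symbol $(1+(\xi+\mathrm ib)\cdot(\xi+\mathrm ib))^\mu$ is holomorphic in $b$, and $\|A_b-A\|_{H^\mu\to H^{-\mu}}\leq\frac12$. By the Lax--Milgram lemma, $A_b$ has a Green operator $G_{K,b}:H^{-\mu}\to\mathcal V_K$ which is holomorphic in $b$ and has norm at most $2$. The identity $\chi_iG_K\chi_j=\chi_i\e^{-b\cdot x}G_{K,b}\e^{b\cdot x}\chi_j$ holds for imaginary $b$, hence for all $|b|<2c$. For $i\neq j$ take $b=c(i-j)/|i-j|$. The proof for $A$ is the same.
\end{proof}

Let $H^s_{\rm pol}$ be the space of $v\in H^s_{\rm loc}$ for which $\|\chi_iv\|_s$ grows at most polynomially in $i$. By Lemma \ref{ct}, $A$ maps $H^\mu_{\rm pol}$ to $H^{-\mu}_{\rm pol}$, and $G_Kf:=\sum_jG_K\chi_jf$ extends $G_K$ to a map in the opposite direction. We say that $f\in H^{-\mu}_{\rm pol}$ is \emph{carried by $K$} if it annihilates all compactly supported elements of $\mathcal V_K$. Such an $f$ is supported in $K$. Since $\chi_j\mathcal V_K\subseteq\mathcal V_K$, decomposing with the $\chi_j$ gives
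\begin{equation}\label{green}
G_KAv=v\ \text{ if $v\in H^\mu_{\rm pol}$ vanishes on $K$},\qquad G_Kf=0\ \text{ if $f$ is carried by $K$},
\end{equation}
and shows that $AG_Kf-f$ is always carried by $K$.

\begin{deef}
The \emph{potential} of $K$ is $u_K:=1-G_K1$.
\end{deef}

By \eqref{green} and $A1=1$, it is the unique $u\in H^\mu_{\rm pol}$ such that $u=1$ on $K$ and $Au$ is carried by $K$. In particular it is equivariant under isometries, and $u_\emptyset=0$. Lemma \ref{ct} gives $\|\chi_iu_K\|_\mu\lesssim1$.

\subsection{Locality and continuity}

\begin{lem}\label{local}
If $K\cap B(x,r)=K'\cap B(x,r)$, then $|u_K(x)-u_{K'}(x)|\lesssim\e^{-cr}$. In particular $|u_K(x)|\lesssim\e^{-cd_K(x)}$. The same bounds hold for the $H^\mu$-norms on $B(x,1)$.
\end{lem}

\begin{proof}
We may assume that $r$ is large. Let $\zeta\in C_c^\infty(B(x,r))$ equal $1$ on $B(x,r-1)$, with derivatives bounded independently of $r$, and put $w=u_K-u_{K'}$. Then $\zeta w$ vanishes on $K$, so $\zeta w=\sum_jG_K\chi_jA(\zeta w)$. By Lemma \ref{ct}, the terms with $|j-x|\geq r/2$ contribute $O(\e^{-cr})$ near $x$. For the other $j$ we have $\chi_j\mathcal V_K\subseteq\mathcal V_K\cap\mathcal V_{K'}$, and so $G_K\chi_jAw=0$. Moreover $\|\chi_jA((1-\zeta)w)\|_{-\mu}\lesssim\e^{-cr}$ for these $j$. For the second statement take $K'=\emptyset$.
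\end{proof}

The next formula is known, see \cite{leinmeck}.

\begin{prop}\label{magint}
If $K$ is compact, then $n!\omega_n\,\mathrm{mag}(K)=\|u_K\|_\mu^2=\int_{\R^n}u_K$.
\end{prop}

\begin{proof}
For the minimizer $u$ in \eqref{capacity}, $Au$ annihilates $\mathcal V_K$, so $u=u_K$. If $\zeta\in C_c^\infty$ equals $1$ near $K$, then $\|u\|_\mu^2=\jb{Au,\zeta}=\widehat{Au}(0)=\hat u(0)$.
\end{proof}

Suppose that $K$ is convex with interior points. Dilating from an interior point and mollifying, we can approximate every compactly supported $v\in\mathcal V_K$ by elements of $C_c^\infty(\R^n\setminus K)$ with uniformly bounded supports. So for such $K$, ``carried by $K$'' is the same as ``supported in $K$''.

\begin{lem}\label{cont}
If $K$ is convex with interior points and $d_{K_j}\to d_K$ locally uniformly, then $u_{K_j}\to u_K$ locally uniformly.
\end{lem}

\begin{proof}
The uniform local bounds show that every subsequence has a further subsequence converging locally uniformly to some $u\in H^\mu_{\rm pol}$, and $u=1$ on $K$. If $v\in C_c^\infty(\R^n\setminus K)$, then $v\in\mathcal V_{K_j}$ for large $j$, so $\jb{Au,v}=\lim\int u_{K_j}Av=0$. Hence $u=u_K$.
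\end{proof}

\section{Reduction to the half-space}\label{sechalf}

\subsection{The first variation of the potential}
We use the order-reducing operators of Wiener--Hopf theory, as in \cite{grubb,ggl1}, together with their one-dimensional versions:
$$\Xi_\pm:=(\jb{D'}\pm\partial_t)^\mu,\qquad D_\pm:=(1\pm\partial_t)^\mu,\qquad A=\Xi_-\Xi_+.$$
Their symbols are $(\jb{\xi'}\pm\mathrm i\tau)^\mu$ and $(1\pm\mathrm i\tau)^\mu$. The operators $\Xi_\pm$, $D_\pm$ and their inverses preserve support in each half-space $\{\pm t\geq a\}$. Since $D_\pm$ act in $t$ alone, $D_+$ also preserves support in the epigraph, and $D_-$ in the subgraph, of a continuous function.

The operator $D_+^{-1}$ is convolution in $t$ with $t_+^{\mu-1}\e^{-t}/\Gamma(\mu)$. Put
$$\varphi(t):=D_+^{-1}1_{t<0}=\frac1{\Gamma(\mu)}\int_{t_+}^\infty s^{\mu-1}\e^{-s}\,\rd s.$$
Then $A\varphi=D_-1_{t<0}$ is supported in $\{t\leq0\}$, so $\varphi$ is the potential of this half-space. We have
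\begin{equation}\label{phimom}
\int_0^\infty\varphi(t)\,\rd t=\mu,\qquad\int_0^\infty t\varphi(t)\,\rd t=\frac{\mu(\mu+1)}2.
\end{equation}

The operator $\Xi_+^{-1}$ is convolution with $P_t(x')1_{t>0}$, where $P_t$ is the radial function on $\R^{n-1}$ with Fourier transform $t^{\mu-1}\e^{-t\jb{\xi'}}/\Gamma(\mu)$. Plancherel's theorem and $2\mu-2=n-1$ give the first of the following formulas, for every $l\geq0$ and uniformly in $t>0$. Differentiation at $\xi'=0$ gives the second.
\begin{equation}\label{poisson}
\|\jb{x'}^lP_t\|_{L^2(\R^{n-1})}\leq C_l\e^{-t/2},\qquad\int_0^\infty\!\!\int_{\R^{n-1}}x_1^2P_t(x')\,\rd x'\rd t=\mu.
\end{equation}

From now on $N:=n+2$. For a continuous function $f$ on $\R^{n-1}$ let $K_f:=\{t\leq f(x')\}$.

\begin{thm}\label{variation}
\begin{enumerate}
\item[a)] If $0<\epsilon\leq1$ and $|f|\leq\epsilon\jb{x'}^N$, then $|u_{K_f}(0,s)-\varphi(s)|\leq C_n\epsilon\jb{s}^{-N}$ for all $s>0$.
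\item[b)] Let $\epsilon_j\to0$, $|f_j|\leq\epsilon_j\jb{x'}^N$, $f_j/\epsilon_j\to F$ locally uniformly, and $s_j\to s>0$. Then
$$\frac{u_{K_{f_j}}(0,s_j)-\varphi(s_j)}{\epsilon_j}\longrightarrow\int_{\R^{n-1}}FP_s\,\rd x'.$$
\end{enumerate}
\end{thm}

This is a Hadamard formula; compare \cite{dfw} for fractional Laplacians under regular deformations. Here the boundary is too rough to be flattened. Instead we use that $\Xi_\pm$ and $D_\pm$ nearly agree on functions concentrated in a thin horizontal layer.

\subsection{Estimates in a thin layer}
For even $l\geq0$, let $H^s_l$ and $Y_l$ be the spaces with norms
$$\|v\|_{s,l}:=\|\jb{x'}^{-l}v\|_s,\qquad\|v\|_{Y_l}:=\|\jb{D_t}^{-1}\jb{D'}^n(\jb{x'}^{-l}v)\|_{L^2}.$$
By Lemma \ref{ct} and Schur's test, $A:H^\mu_l\to H^{-\mu}_l$ and $G_K:H^{-\mu}_l\to H^\mu_l$ are bounded, uniformly in $K$. Put
$$T_+:=\Xi_+D_+^{-1}-1,\qquad T_-:=\Xi_-^{-1}D_--1.$$
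Their symbols vanish when $\jb{\xi'}$ is replaced by $1$. Differentiating with respect to $\jb{\xi'}$, we see that these symbols and all their $\xi'$-derivatives are $O(\jb{\xi'}^\mu\jb{\tau}^{-1})$. Therefore
\begin{equation}\label{maps}
\Xi_+:H^\mu_l\to H^0_l,\qquad\Xi_-,D_-:H^0_l\to H^{-\mu}_l,\qquad T_\pm:Y_l\to H^0_l
\end{equation}
are bounded, and so are the inverses of $\Xi_\pm$. For $l=0$ this is Plancherel's theorem. For other $l$, commute the multiplier past the polynomial $\jb{x'}^l$, which only produces $\xi'$-derivatives of its symbol.

Fix even integers $l\geq N(n+1)+n$ and $l'\geq l+N(N+1)$, and define
$$[v]_\pm:=\int_{\pm t<0}\jb{t}^N\|\jb{x'}^{-l'}v(\cdot,t)\|_{L^2(\R^{n-1})}\,\rd t.$$

\begin{lem}\label{layer}
Let $0<\epsilon\leq1$, and let $v_\pm$ be supported in $\{\pm t\geq-3\epsilon\jb{x'}^N\}$. Then
\begin{gather*}
[\Xi_+v_+]_+\lesssim\sqrt\epsilon\,\|v_+\|_{\mu,l},\qquad[\Xi_-^{-1}v_-]_-\lesssim\sqrt\epsilon\,\|v_-\|_{-\mu,l},\\
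[T_\pm v_\pm]_\pm\lesssim\sqrt\epsilon\,\|v_\pm\|_{Y_l},\qquad[v_\pm]_\pm\lesssim\sqrt\epsilon\,\|v_\pm\|_{0,l}.
\end{gather*}
\end{lem}

\begin{proof}
Let $(\zeta_j)_{j\geq0}$ be a dyadic partition of unity in $x'$, with $\jb{x'}$ comparable to $2^j$ on the support of $\zeta_j$. Then $\Xi_+(\zeta_jv_+)$ is supported in $\{t\geq-C\epsilon2^{jN}\}$, and $\|\Xi_+(\zeta_jv_+)\|_{0,l'}\lesssim2^{-j(l'-l)}\|v_+\|_{\mu,l}$ by \eqref{maps}. The Cauchy--Schwarz inequality in $t$ gives
$$[\Xi_+(\zeta_jv_+)]_+\lesssim2^{jN^2}(\epsilon2^{jN})^{1/2}2^{-j(l'-l)}\|v_+\|_{\mu,l}.$$
Now sum over $j$. The other estimates have the same proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variation}]
Write $K=K_f$, $u=u_K$ and $w=u-\varphi$. Let $0<\eta\leq1$, and let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\eta,\infty)$. Let $h$ be a smooth function with $f\leq\epsilon h$ and $|h|\leq2\jb{x'}^N$, equal to $2\jb{x'}^N$ outside a compact set. Constants $C_*$ may depend on $\vartheta$ and $h$; constants $C$ depend only on $n$. Define
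$$\Theta:=\vartheta(t/\epsilon-h(x')),\qquad k:=\Theta-1_{t<0},\qquad\varrho^2:=\int(h+\eta-f/\epsilon)\jb{x'}^{-2l}\,\rd x'.$$
Then $\Theta=1$ on $K$, and $k$ is supported in $\{|t|\leq3\epsilon\jb{x'}^N\}$. For $|\alpha|\leq n$ we have $\|\partial_{x'}^\alpha k(x',\cdot)\|_{L^1(\R)}\leq C_*\epsilon\jb{x'}^{N(n+1)}$. Since $L^1(\R)\subset H^{-1}(\R)$, we obtain
\begin{equation}\label{kbounds}
\|\Theta-1_K\|_{0,l}\leq\varrho\sqrt\epsilon,\qquad\|k\|_{0,l}\leq C\sqrt\epsilon,\qquad\|k\|_{Y_l}\leq C_*\epsilon.
\end{equation}

We approximate $u$ by $U:=D_+^{-1}\Theta=\varphi+\Xi_+^{-1}(1+T_+)k\in H^\mu_{\rm pol}$. This function equals $1$ on $K$, and
$$AU=D_-\Theta+\Xi_-(T_+-T_-)k.$$
The distribution $D_-1_K$ is carried by $K$. Indeed, if $v\in\mathcal V_K$ has compact support, then $D_+v$ is an integrable function supported in $\{t\geq f\}$, so $\jb{D_-1_K,v}=\int_KD_+v=0$. By \eqref{green}, the error $z:=u-U$ is therefore
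$$z=-G_KAU=-G_K\big(D_-(\Theta-1_K)+\Xi_-(T_+-T_-)k\big).$$
Put $z':=Au-D_-\Theta=Az+\Xi_-(T_+-T_-)k$. From \eqref{maps} and \eqref{kbounds},
$$\|z\|_{\mu,l}+\|z'\|_{-\mu,l}\leq C\varrho\sqrt\epsilon+C_*\epsilon.$$
In particular $w\in H^\mu_l$. The function $z$ is supported in $\{t\geq f\}$, and $z'$ is supported in $\{t\leq\epsilon(h+\eta)\}$. Moreover,
$$\Xi_+w-k=\Xi_+z+T_+k=\Xi_-^{-1}z'+T_-k.$$
Apply Lemma \ref{layer} to the middle expression for $t<0$ and to the last one for $t>0$. This gives
$$[\Xi_+w-k]_++[\Xi_+w-k]_-\leq C\varrho\epsilon+C_*\epsilon^{3/2}.$$
Now $w(0,s)=\iint_{t<s}P_{s-t}\,\Xi_+w\,\rd x'\rd t$. This identity holds for Schwartz functions and extends to $H^\mu_l$ by \eqref{poisson}. Since $\e^{-(s-t)/2}\lesssim\jb{s}^{-N}\jb{t}^N$ for $t<s$, we conclude that
\begin{equation}\label{key}
\Big|w(0,s)-\iint_{t<s}P_{s-t}\,k\,\rd x'\rd t\Big|\leq\jb{s}^{-N}\big(C\varrho\epsilon+C_*\epsilon^{3/2}\big).
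\end{equation}

For a), take $\eta=1$ and $h=2\jb{x'}^N$. The integral in \eqref{key} is $O(\epsilon\jb{s}^{-N})$, because $[k]_\pm\lesssim\epsilon$ by Lemma \ref{layer}.

For b), fix $\eta$ and choose $h$ with $h>F$ everywhere and $h\leq F+\eta$ for $|x'|\leq1/\eta$. Then $f_j\leq\epsilon_jh$ for large $j$, and $\limsup_j\varrho^2\leq C\eta$. Substitute $t=\epsilon_j\tilde t$ in the integral in \eqref{key}. By dominated convergence, this integral divided by $\epsilon_j$ tends to
$$\iint P_s(x')\big(\vartheta(\tilde t-h(x'))-1_{\tilde t<0}\big)\,\rd\tilde t\,\rd x'=\int P_sh\,\rd x'+O(\eta)=\int P_sF\,\rd x'+O(\eta).$$
Let $\eta\to0$.
\end{proof}

\section{Asymptotic expansion of $\M_X$}\label{secasy}

By Proposition \ref{magint} we must expand $\int u_{RX}$. The natural approximation to $u_K$ is $\varphi(d_K)$, and we write
$$e_K:=u_K-\varphi(d_K).$$
This function vanishes on $K$, satisfies $|e_K|\lesssim\e^{-cd_K}$, and is zero if $K$ is a half-space.

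\subsection{Computing the coefficient $c_1$}

\begin{proof}[Proof of Theorem \ref{main}b)]
The set $RX$ contributes $\vol_n(X)R^n$ to $\int u_{RX}$. Points at distance at least $cR$ from it contribute an exponentially small amount. By a partition of unity, it remains to consider a continuous function $\zeta$ with compact support in a chart where $X=\{t\leq g(x')\}$. With $y=(x',g(x'))$,
$$R^{1-n}\int_{\R^n\setminus RX}\zeta(x/R)u_{RX}(x)\,\rd x=\int\!\!\int_0^\infty\zeta\big(x',g(x')+s/R\big)\,u_{R(X-y)}(0,s)\,\rd s\,\rd x'.$$
The integrand is $O(\e^{-cs})$ by Lemma \ref{local}. If $g$ is differentiable at $x'$, then $R(X-y)$ tends to a half-space. Lemma \ref{cont} then gives $u_{R(X-y)}(0,s)\to\varphi(s/\jb{\nabla g(x')})$. By Rademacher's theorem and \eqref{phimom}, the integral tends to $\mu\int_{\partial X}\zeta\,\rd\Hm^{n-1}$.
\end{proof}

\subsection{Wedges}
For $\theta\in(0,\pi)$ let $W_\theta:=\{x\in\R^n:|x_2|\leq x_1\cot(\theta/2)\}$, and let $W_0:=\{x_1\geq0\}$. The normal cone of $W_\theta$ at $0$ has angle $\theta$. The functions $u_{W_\theta}$ and $e_{W_\theta}$ depend only on $(x_1,x_2)\in\R^2$. There is $c=c(\theta)>0$ such that, for every $x\in\R^2\setminus W_\theta$, the ball $B(x,c|x|)$ either misses $W_\theta$ or meets it in the same set as a half-space does. By Lemma \ref{local}, $e_{W_\theta}$ decays exponentially on $\R^2$.

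\begin{deef}\label{defbeta}
The \emph{edge function} is
$$\beta_n(\theta):=\frac{\mu(\mu+1)}2\theta+\int_{\R^2}e_{W_\theta}.$$
\end{deef}

The set $\R^2\setminus W_\theta$ consists of the normal cone and two quadrants. So by \eqref{phimom}, with $B_\rho\subset\R^2$ the disc of radius $\rho$,
\begin{equation}\label{betalim}
\beta_n(\theta)=\lim_{\rho\to\infty}\Big(\int_{B_\rho\setminus W_\theta}u_{W_\theta}-\int_{B_\rho\setminus W_0}u_{W_0}\Big).
\end{equation}

\begin{lem}\label{smallangle}
$\beta_n(\theta)/\theta\to\mu^2/2$ as $\theta\to0$.
\end{lem}

\begin{proof}
Let $x$ have distance $s>0$ from $W_\theta$, and choose coordinates centred at its nearest point such that $x=(0,s)$. Then $W_\theta=K_f$ with $|f|\leq|x'|\tan\theta$. By Theorem \ref{variation}a), the normal cone contributes $O(\theta^2)$ to $\int e_{W_\theta}$. In each of the two quadrants, $f=-(x_1-a)_+\tan\theta$, where $a>0$ is the distance from the nearest point to the edge. Here $|f|\lesssim\theta\jb{a}^{-2}\jb{x'}^3$, so $|e_{W_\theta}(x)|\lesssim\theta\jb{a}^{-2}\jb{s}^{-N}$. Theorem \ref{variation}b), dominated convergence and \eqref{poisson} give
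\[\frac1\theta\int_{\R^2}e_{W_\theta}\longrightarrow-2\int_0^\infty\!\!\int_0^\infty\!\!\int(x_1-a)_+P_s(x')\,\rd x'\rd a\,\rd s=-\frac\mu2.\qedhere\]
\end{proof}

\subsection{The mean curvature measure}
We use the following results of Federer \cite[4.8, 4.15, 4.18, 5.6, 5.9]{federer} on a closed set $K$ of reach at least $r>0$, with nearest point map $p_K$.
\begin{enumerate}
\item[(F1)] Every $a\in\partial K$ has a unit normal, and $x-p_K(x)$ is normal at $p_K(x)$. Each unit normal $\nu$ at $a$ satisfies $\nu\cdot(b-a)\leq|b-a|^2/(2r)$ for all $b\in K$. Conversely, a smoothly bounded set satisfying this inequality has reach at least $r$.
\item[(F2)] The points whose normal cone has dimension at least $k$ form a countably $(n-k)$-rectifiable set.
\item[(F3)] For bounded Borel sets $B$ and $0\leq t<r$, the volume of $\{d_K\leq t,\ p_K\in B\}$ is a polynomial in $t$. Its coefficient of $t^2/2$ is a signed Radon measure $\sigma_K(B)$ on $\partial K$, which is locally determined by $K$. For a smooth boundary, $\sigma_K=(n-1)H\,\rd S$.
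\item[(F4)] If the sets $K_j$ have reach at least $r$ and $d_{K_j}\to d_K$ locally uniformly, then $\sigma_{K_j}\to\sigma_K$ weakly.
\end{enumerate}
Thus $\sigma_K(\partial K)=2\pi V_{n-2}(K)$ for compact $K$, and $\sigma_{W_\theta}$ is $\theta\Hm^{n-2}$ restricted to the edge.

\begin{lem}\label{graph}
Let $K$ have reach at least $r$, and let $g$ be an $L$-Lipschitz function on an open ball $B\subset\R^{n-1}$. Suppose that $K$ coincides with $\{t\leq g\}$ near the graph of $g$. Put $\kappa=\jb{L}^3/r$, $b=L^2/(1+L^2)$ and $\tilde g=\kappa|x'|^2/2-g$. Then $\tilde g$ is convex. Each unit normal at $(x',g(x'))$ has the form $(-v,1)/\jb{v}$, where $\kappa x'-v$ is a subgradient of $\tilde g$ at $x'$. If $\sigma_K$ on the graph is regarded as a measure on $B$, then
\begin{equation}\label{sigmag}
-b\,\Delta\tilde g\leq\sigma_K+\Delta g\leq b\kappa\,\rd x'.
\end{equation}
\end{lem}

\begin{proof}
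The tangent cones contain $\{t\leq-L|x'|\}$, so unit normals have the form $(-v,1)/\jb{v}$ with $|v|\leq L$. By (F1), $g(y')\leq g(x')+v\cdot(y'-x')+\kappa|y'-x'|^2/2$. This gives the subgradients, and hence convexity. For smooth $g$,
$$\sigma_K=\Big(-\Delta g+\frac{\nabla g\cdot(D^2g)\nabla g}{1+|\nabla g|^2}\Big)\rd x',$$
and \eqref{sigmag} follows from $D^2g=\kappa I-D^2\tilde g$ and $D^2\tilde g\geq0$. In general, extend $\tilde g$ from a smaller ball to a convex function on $\R^{n-1}$ and mollify it. The corresponding subgraphs have reach at least $1/\kappa$ by (F1), so \eqref{sigmag} passes to the limit by (F4).
\end{proof}

In this subsection and the next, $X$ is a Lipschitz domain of positive reach, and $K$ is a translate of $RX$ with $R\geq1$. Constants may depend on $X$, but not on $R$. Around each point of $\partial K$, Lemma \ref{graph} applies in a chart of radius $cR$, with $L\lesssim1$ and $\kappa\lesssim1/R$. In such a chart \eqref{sigmag} gives
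$$(1-b)\Delta\tilde g-(n-1)\kappa\,\rd x'\leq\sigma_K\leq\Delta\tilde g.$$
For a large constant $C_0$, the measure $\lambda_K:=\sigma_K+C_0R^{-1}\Hm^{n-1}|_{\partial K}$ therefore satisfies
\begin{equation}\label{lambda}
\lambda_K\geq|\sigma_K|+R^{-1}\Hm^{n-1}|_{\partial K},\qquad\Delta\tilde g\lesssim\lambda_K\text{ in each chart},\qquad\lambda_K(B(x,r))\lesssim r^{n-2}.
\end{equation}
The last bound follows from the divergence theorem and $|\nabla\tilde g|\lesssim1$ if $r\leq cR$. For larger $r$ it follows from the scaling $\lambda_{RX}(RB)=R^{n-2}\lambda_X(B)$. We measure the curvature near a point $x\in\R^n$ by
$$\m_K(x):=\int\jb{x-y}^{-n-1}\,\rd\lambda_K(y).$$
Note that $\m_K(p)\gtrsim1/R$ for $p\in\partial K$, and that $\m_K(p)\lesssim\jb{x-p}^{n+1}\m_K(x)$ for all $x$ and $p$.

\begin{lem}\label{flat}
Let $\nu$ be a unit normal at $p\in\partial K$, and choose coordinates with $p=0$ and $\nu=(0,1)$. If $\epsilon:=\m_K(p)$ is small enough, then $K$ coincides in $B(0,\epsilon^{-1/(2N)})$ with a subgraph $K_f$, where $f$ is Lipschitz, $f(0)=0$, and $|\nabla f|\lesssim\epsilon\jb{x'}^{N-1}$ almost everywhere.
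\end{lem}

\begin{proof}
We first show that every unit normal $\nu'$ at a point $q\in\partial K$ satisfies
\begin{equation}\label{normals}
|\nu'-\nu|\lesssim\epsilon r^{n+1},\qquad r:=\jb{q-p}.
\end{equation}
For $r\geq cR$ this follows from $\epsilon\gtrsim1/R$. Otherwise we work in a chart centred at $p$. Subtract from $\tilde g$ the supporting affine function at $0$ determined by $\nu$. The result is a convex function $g_0\geq0$ with $g_0(0)=0$. Its mean over the sphere $S_\rho\subset\R^{n-1}$ is convex in $\rho$, with derivative $\Delta\tilde g(B_\rho)/|S_\rho|$ for almost every $\rho$. So its mean over $S_{4r}$ is at most $Cr^{3-n}\Delta\tilde g(B_{5r})$. By subharmonicity the same bound holds for $\sup_{B_{2r}}g_0$. By convexity and \eqref{lambda}, the subgradients of $g_0$ on $B_r$ are then bounded by
$$Cr^{2-n}\Delta\tilde g(B_{5r})\lesssim\lambda_K(B(p,Cr))\lesssim\epsilon r^{n+1}.$$
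Since $\kappa r\lesssim\epsilon r$, Lemma \ref{graph} gives \eqref{normals}.

Return to the coordinates of the statement, and put $\rho=\epsilon^{-1/(2N)}$. In $B(0,2\rho)$ all unit normals are within $C\sqrt\epsilon$ of $(0,1)$. By the Gauss--Green formula, $1_K$ is nonincreasing in this ball along every direction in the cone $\{t\geq|x'|\}$. Hence over $|x'|\leq\rho$, and within the ball, $K$ is the subgraph of a $1$-Lipschitz function $f$. The gradient bound follows from \eqref{normals}. Extend $f$ to $|x'|>\rho$ so that it is constant along rays.
\end{proof}

\begin{prop}\label{dominate}
$|e_K(x)|\lesssim\m_K(x)$ for all $x\in\R^n$.
\end{prop}

\begin{proof}
Let $s=d_K(x)>0$, let $p$ be a nearest point, and put $\epsilon=\m_K(p)$. It suffices to prove $|e_K(x)|\lesssim\epsilon\jb{s}^{-n-1}$. If $\epsilon$ is not small, or if $s\geq\frac12\epsilon^{-1/(2N)}$, this follows from $|e_K(x)|\lesssim\e^{-cs}$. Otherwise use Lemma \ref{flat} with $\nu=(x-p)/s$. By Lemma \ref{local},
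\begin{equation}\label{replace}
e_K(x)=u_{K_f}(0,s)-\varphi(s)+O(\epsilon^2\jb{s}^{-N}).
\end{equation}
Since $|f|\lesssim\epsilon\jb{x'}^N$, Theorem \ref{variation}a) applies.
\end{proof}

Let $y\in\partial X$, $K=R(X-y)$ and $T=T_yX$. By Lemma \ref{graph}, in a chart centred at $y$ the functions $Rg(\cdot/R)$ converge locally uniformly to a concave function. So $T$ is convex with interior points, and $d_K\to d_T$ locally uniformly as $R\to\infty$. By Lemma \ref{cont}, (F4) and \eqref{lambda},
\begin{equation}\label{blowup}
e_K\to e_T,\quad p_K\to p_T,\quad\m_K\to\m_T\ \text{ pointwise},\qquad\sigma_K,\lambda_K\to\sigma_T\ \text{ weakly},
\end{equation}
where $\m_T:=\jb{\cdot}^{-n-1}*\sigma_T$. Let $\partial_0X$ be the set of $y$ for which $T$ is a half-space. For $y\in E(X)$ the cone $T$ is congruent to $W_{\theta(y)}$. The next lemma is known, see \cite{hug}.

\begin{lem}\label{strata}
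The measure $\lambda_X$ is concentrated on $\partial_0X\cup E(X)$. On $E(X)$ we have $\lambda_X=\sigma_X=\theta\,\Hm^{n-2}$.
\end{lem}

\begin{proof}
By \eqref{lambda}, $\lambda_X$ is absolutely continuous with respect to $\Hm^{n-2}$. The first claim follows from (F2). The set $E(X)$ is countably $(n-2)$-rectifiable. Hence $\lambda_X=\sigma_X$ on it, and the derivative of $\lambda_X$ with respect to $\Hm^{n-2}$ there is almost everywhere $\lim_{r\to0}\lambda_X(B(y,r))/(\omega_{n-2}r^{n-2})$; see \cite[Chapter 2]{afp}. By \eqref{blowup} this limit is $\theta(y)$.
\end{proof}

\subsection{Computing the coefficient $c_2$}

\begin{prop}\label{errorlimit}
As $R\to\infty$,
$$R^{2-n}\int_{\R^n}e_{RX}\longrightarrow-\frac\mu2\sigma_X(\partial_0X)+\int_{E(X)}\Big(\int_{\R^2}e_{W_{\theta(y)}}\Big)\rd\Hm^{n-2}(y).$$
\end{prop}

\begin{proof}
\emph{Step 1: localization.} Put $Q_s(r):=\int_{|x'|>r}P_s\,\rd x'$. By \eqref{poisson}, $|Q_s(r)|\lesssim\e^{-s/2}\jb{r}^{-n-3}$. Fix $\eta\in(0,1)$, and let $R$ be so large that the reach of $K$ exceeds $1/\eta$. Define
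$$a_\eta(s,\rho):=1_{0<s<1/\eta}\int_\eta^{1/\eta}1_{\rho<r}\frac{Q_s(r)}{|S_r|}\,\rd r,\qquad\ell_K(x):=\int a_\eta\big(d_K(x),|p_K(x)-y|\big)\,\rd\sigma_K(y).$$
The function $a_\eta$ is bounded, has bounded support, and is continuous for $s\neq0,1/\eta$. Thus $|\ell_K|\leq C_\eta\m_K$. For $y\in\partial X$ and $K=R(X-y)$ put
$$\mathcal B_R(y):=\int_{\R^n}\frac{e_K(x)+\ell_K(x)}{\m_K(x)}\jb{x}^{-n-1}\,\rd x,\qquad\Lambda_R(y):=\int_{\R^n}a_\eta\big(d_K(x),|p_K(x)|\big)\,\rd x.$$
By Proposition \ref{dominate}, both integrands are bounded by $C_\eta\jb{x}^{-n-1}$, uniformly in $y$ and $R$. Fubini's theorem, the definition of $\m_K$ and scaling give
\begin{equation}\label{split}
R^{2-n}\int e_{RX}=\int_{\partial X}\mathcal B_R\,\rd\lambda_X-\int_{\partial X}\Lambda_R\,\rd\sigma_X.
\end{equation}
By \eqref{blowup}, $\Lambda_R(y)\to\Lambda(y):=\int a_\eta(d_T,|p_T|)\,\rd x$, where $T=T_yX$. Here we also use that each interior point of $T$ lies in $K$ for large $R$.

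\emph{Step 2: edge points.} Let $y\in E(X)$, so that we may take $T=W_\theta$. The functions $e_T$, $\ell_T$ and $\m_T$ are constant along the edge. The integral of $\jb{x}^{-n-1}$ along the edge directions is $\m_T/\theta$. By \eqref{blowup} and Fubini's theorem,
$$\mathcal B_R(y)\longrightarrow\frac1\theta\int_{\R^2}(e_T+\ell_T)=\frac1\theta\int_{\R^2}e_{W_\theta}+\Lambda(y).$$
By Lemma \ref{strata} and dominated convergence, the contribution of $E(X)$ to \eqref{split} tends to the edge integral in the statement, and that integral converges absolutely.

\emph{Step 3: regular points.} Let $y\in\partial_0X$. By \eqref{poisson},
$$\Lambda(y)=\int_0^{1/\eta}\!\!\int_\eta^{1/\eta}\frac{rQ_s(r)}{n-1}\,\rd r\,\rd s=\int_0^\infty\!\!\int\frac{|x'|^2P_s(x')}{2(n-1)}\,\rd x'\rd s+O(\eta)=\frac\mu2+O(\eta).$$
We claim that for almost every $x$, with $C$ independent of $x$, $y$ and $\eta$,
\begin{equation}\label{cancel}
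\limsup_{R\to\infty}\frac{|e_K(x)+\ell_K(x)|}{\m_K(x)}\leq C\eta.
\end{equation}
In the interior of $T$ the numerator is eventually zero. So assume $s:=d_T(x)\notin\{0,1/\eta\}$. Since $\sigma_T=0$, we have $\epsilon:=\m_K(p_K(x))\to0$. Apply Lemma \ref{flat} at $p_K(x)$, with the normal pointing to $x$. Every sequence $R\to\infty$ has a subsequence along which $f/\epsilon$ converges locally uniformly to some $F$, with $F(0)=0$ and $|\nabla F|\lesssim\jb{x'}^{n+1}$.

On any fixed ball, Lemma \ref{graph} applies to $f$ with $L=O(\epsilon)$ and $\kappa=O(1/R)=O(\epsilon)$. Hence $\Delta f$ has total variation $O(\epsilon)$ there, and by \eqref{sigmag} the measure $\sigma_K+\Delta f$ has total variation $O(\epsilon^3)$. So $\Delta F$ is a measure, and $\sigma_K/\epsilon\to-\Delta F$ weakly in these coordinates.

Let $\bar F(r)$ be the mean of $F$ over $S_r$. Then $\bar F(0)=0$, and $\bar F'(r)=\Delta F(B_r)/|S_r|=O(\jb{r}^{n+1})$ almost everywhere. By \eqref{replace} and Theorem \ref{variation}b),
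$$\frac{e_K(x)}\epsilon\longrightarrow\int FP_s\,\rd x'=\int_0^\infty\bar F'(r)Q_s(r)\,\rd r.$$
On the other hand,
$$\frac{\ell_K(x)}\epsilon\longrightarrow-\int a_\eta(s,|x'|)\,\rd(\Delta F)(x')=-1_{s<1/\eta}\int_\eta^{1/\eta}\bar F'(r)Q_s(r)\,\rd r.$$
The sum of the two limits is $O(\eta\e^{-s/4})$. Since $\epsilon\lesssim\jb{s}^{n+1}\m_K(x)$, this proves \eqref{cancel}.

By Fatou's lemma, $\limsup_R|\mathcal B_R(y)|\lesssim\eta$. By Fatou's lemma again, every limit point of the contribution of $\partial_0X$ to \eqref{split} equals $-\frac\mu2\sigma_X(\partial_0X)+O(\eta)$. The left side of \eqref{split} does not depend on $\eta$, so we may let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}c)]
The Steiner formula for $RX$ holds up to distance $cR$, and $\varphi$ decays exponentially. So \eqref{phimom} gives
$$\int\varphi(d_{RX})=\vol_n(X)R^n+2\mu V_{n-1}(X)R^{n-1}+\frac{\mu(\mu+1)}2\sigma_X(\partial X)R^{n-2}+O(R^{n-3}).$$
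Adding Proposition \ref{errorlimit}, we obtain a three-term expansion of $\int u_{RX}$. Its second coefficient is identified by part b). By Lemma \ref{strata} and Definition \ref{defbeta}, its third coefficient is
$$\frac{\mu^2}2\sigma_X(\partial_0X)+\int_{E(X)}\beta_n(\theta)\,\rd\Hm^{n-2}.$$
Finally, $\sigma_X(\partial_0X)=2\pi V_{n-2}(X)-\int_{E(X)}\theta\,\rd\Hm^{n-2}$.
\end{proof}

\subsection{The complete expansion for polyhedra}
We assign a density to each cone by a recursion modelled on the local Euler--Maclaurin formula of Berline and Vergne \cite{bv}.

\begin{proof}[Proof of Theorem \ref{main}d)]
Let $K$ be polyhedral. The cone $T_yK$ is constant on each cell of the hyperplane arrangement defining $K$, and the cell is parallel to a subspace of $L(T_yK)$. So only finitely many cones $T$ occur, and each set $\{y\in K:T_yK=T\}$ lies in finitely many translates of $L(T)$. Given functions $v_T$ on $L(T)^\perp$, put
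$$\Sigma_K(x):=\sum_{y\in K:\ x-y\,\perp\,L(T_yK)}v_{T_yK}(x-y).$$
The number of terms is bounded uniformly in $x$ and under dilations of $K$.

We define $v_T$, for nonempty polyhedral cones $T$, by requiring $\Sigma_T=u_T$. Both sides are invariant under $L(T)$. For $x\in L(T)^\perp$ the term $y=0$ is $v_T(x)$. All other terms have $y\notin L(T)$ and $L(T_yT)\supseteq L(T)+\R y$. So this defines $v_T$ by downward induction on $\dim L(T)$, starting from $v_{\R^n}=1$.

By the same induction we show that $|v_T(x)|\leq C_T\e^{-c_T|x|}$. The unit sphere of $L(T)^\perp$ is compact. So there is $c\in(0,1)$ such that, for $0\neq x\in L(T)^\perp$, the cone $T$ coincides in $B(x,c|x|)$ with a set $K'$ which is empty or a translate of some $T_yT$ with $y\notin L(T)$. We have $\Sigma_{K'}=u_{K'}$, and $u_T(x)-u_{K'}(x)$ is exponentially small in $|x|$ by Lemma \ref{local}. The terms of $\Sigma_T(x)$ and $\Sigma_{K'}(x)$ with $|x-y|<c|x|$ coincide. The remaining terms, apart from $v_T(x)$, are exponentially small by induction. Hence so is $v_T(x)$.

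Similarly, there is $c>0$ such that in every ball of radius $cR$ the set $RX$ coincides with the empty set or with a translate of a tangent cone of $X$. The same comparison gives $|u_{RX}-\Sigma_{RX}|\lesssim\e^{-cR}$. Both functions are also $O(\e^{-cd_{RX}})$. Therefore
$$\int u_{RX}=\int\Sigma_{RX}+O(\e^{-cR}).$$
Integrating $\Sigma_{RX}$ term by term gives the stated formula, with $\gamma_n(T):=\int_{L(T)^\perp}v_T$. For a half-space, $v_T(t)=\varphi(t)1_{t>0}$ almost everywhere. For $T=W_\theta$, almost everywhere $v_T$ equals $e_T+\varphi(|x|)$ on the normal cone and $e_T$ elsewhere. This gives the stated values.
\end{proof}

\begin{example}
For the unit cube in $\R^3$ there is a constant $a$ such that
$$\M_{[0,1]^3}(R)=\frac{R^3}{8\pi}+\frac{3R^2}{2\pi}+\frac{3\beta_3(\pi/2)}{2\pi}R+a+O(\e^{-cR}).$$
Numerically, \eqref{beta3} gives about $1.40$ for the coefficient of $R$, whereas \eqref{lw} predicts $3/2$.
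\end{example}

\section{Meromorphic extension for compact sets}\label{secmero}

We use the meromorphic Fredholm theorem \cite[Theorem XIII.13]{rs}. Let $Z(R)-\mathrm{id}$ be a meromorphic family of compact operators on a connected open set, whose principal parts have finite rank. If $Z$ is invertible at one point, then $Z^{-1}$ is meromorphic.

\begin{proof}[Proof of Theorem \ref{main}a)]
Let $\mathcal N\subseteq H^{-\mu}(\R^n)$ be the annihilator of $\mathcal V_X$. Its elements are supported in $X$. Put $k_R(x):=\e^{-R|x|}/(n!\omega_nR)$, so that $\hat k_R(\xi)=(R^2+|\xi|^2)^{-\mu}$ for $\mathrm{Re}\,R>0$. Define $Z(R)$ on $\mathcal N$ by
$$(Z(R)w,w')_{H^{-\mu}}:=\jb{k_R*w,\overline{w'}}.$$
Then $Z(1)=\mathrm{id}$. Splitting the exponential into its even and odd parts gives
$$n!\omega_n(k_R-k_1)=R^{-1}+a_R(x)+|x|^3b_R(x),$$
where $a_R$ and $b_R$ are entire in $R$ with values in $C^\infty(\R^n)$. We may multiply the kernel by a cutoff which equals $1$ near $X-X$. The last two terms then have Fourier transform $O(\jb{\xi}^{-n-3})$, so they define forms which are bounded on $H^{-\mu-1}$. By Rellich's theorem, $Z(R)-\mathrm{id}$ is the sum of an entire family of compact operators and $R^{-1}$ times an operator of rank one. So $Z^{-1}$ is meromorphic in $\C$.

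For $R>0$, the distribution $w_R:=(R^2-\Delta)^\mu[u_{RX}(R\,\cdot)]$ lies in $\mathcal N$, and $k_R*w_R=1$ on $X$. Hence $(Z(R)w_R,w')_{H^{-\mu}}=\jb{1,\overline{w'}}$ for all $w'\in\mathcal N$, that is, $Z(R)w_R=w_1$. Since $\jb{w_R,1}=R\int u_{RX}$, Proposition \ref{magint} gives
$$\M_X(R)=\frac{\jb{Z(R)^{-1}w_1,1}}{n!\omega_nR}.$$
This is the meromorphic continuation. If $|\arg R|<\frac\pi{n+1}$, the argument of $\e^{\mathrm i\mu\arg R}\hat k_R(\xi)$ has modulus at most $\mu|\arg R|<\frac\pi2$. Then $Z(R)$ is invertible by the Lax--Milgram lemma. Finally, $\M_X(R)\to1$ as $R\to0^+$ for every nonempty compact $X$ \cite[Theorem 1]{barcarbs}, so $0$ is not a pole.
\end{proof}

\appendix
\section{Computing the edge function}\label{appedge}

This appendix completes the proof of Theorem \ref{main}e).

\subsection{Even dimensions}
Let $I_s:=\{x\in\R^n:|x_2|\leq s/2\}$ be the slab of width $s>0$, and put $\delta(s):=\int_\R e_{I_s}\,\rd x_2$.

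\begin{prop}
As $\theta\to\pi$, $(\pi-\theta)\beta_n(\theta)\to\int_0^\infty\delta(s)\,\rd s$. If $n$ is even, then $(-1)^{n/2+1}\delta(s)>0$ for all $s>0$.
\end{prop}

\begin{proof}
Let $\alpha=\pi-\theta\leq\pi/2$ and $W=W_\theta$. For $x\in\R^2$ with $x_1<0$ we have $d_W(x)\geq|x|/2$, so these points contribute $O(1)$ to $\int e_W$. Suppose that $x_1>0$ and $x\notin W$. In $B(x,|x_2|)$ the wedge coincides with a half-space, whose distance from $x$ is $d_W(x)$. By Lemma \ref{local},
$$|e_W(s/\alpha,x_2)|\lesssim\e^{-c|x_2|}1_{|x_2|>s/2}\qquad(s>0).$$
By Lemma \ref{cont}, $e_W(s/\alpha,x_2)\to e_{I_s}(x_2)$ as $\alpha\to0$. Dominated convergence proves the first claim.

The sign comes from reflection positivity. We work on $\R$, with variable $t$ and $A=(1-\partial_t^2)^\mu$. As in Proposition \ref{magint}, $\int_\R u_{I_s}=s+2\mu+\delta(s)$ is the minimum of $\|v\|^2_{H^\mu(\R)}$ over even $v$ with $v=1$ on $[-s/2,s/2]$. Put $\varphi_\pm(t)=\varphi(\pm t-s/2)$. Such a $v$ can be written as $v=1-g_+-g_-$ with $g_\pm=1-\varphi_\pm+z_\pm$. Here $z_+\in H^\mu(\R)$ is supported in $[s/2,\infty)$, and $z_-(t)=z_+(-t)$. The factorization $A=D_-D_+$ shows that $\jb{A\varphi_\pm,z_\pm}=0$ and $\jb{A(1-\varphi_\pm),\varphi_\pm}=0$. Expanding the square therefore gives
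\begin{equation}\label{slab}
\|v\|^2_{H^\mu(\R)}=s+2\mu+2\|z_+\|^2_{H^\mu(\R)}+2\jb{Ag_+,g_-}.
\end{equation}
Deforming the Fourier integral around a branch cut shows that, away from $t=0$, the convolution kernel of $A$ is $-\frac{\sin\pi\mu}\pi\int_1^\infty(\rho^2-1)^\mu\e^{-\rho|t|}\,\rd\rho$. For even $n$ it follows that
$$\jb{Ag_+,g_-}=\frac{(-1)^{n/2+1}}\pi\int_1^\infty(\rho^2-1)^\mu\Big(\int\e^{-\rho t}g_+(t)\,\rd t\Big)^2\rd\rho.$$
The integral is positive because $g_+\neq0$. If $n/2$ is odd, apply \eqref{slab} to the minimizer to get $\delta(s)>0$. If $n/2$ is even, take $z_+=0$ to get $\delta(s)<0$.
\end{proof}

\subsection{Odd dimensions}
Let $n=2m-1\geq3$, so that $\mu=m$. Let $\Kb_{\mathrm i\tau}$ be the modified Bessel function of the second kind. The Kontorovich--Lebedev transform $\hat h(\tau)=\int_0^\infty\Kb_{\mathrm i\tau}(r)h(r)\frac{\rd r}r$ is unitary from $L^2(\R_+,\frac{\rd r}r)$ onto $L^2(\R_+,\rd\varpi)$, where $\rd\varpi=\frac2{\pi^2}\tau\sinh(\pi\tau)\,\rd\tau$. Its inverse has the same kernel. We also use that $|\Kb_{\mathrm i\tau}|\leq\Kb_0$ and
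$$M_k(\tau):=\int_0^\infty\Kb_{\mathrm i\tau}(r)r^k\,\rd r=2^{k-1}\Big|\Gamma\Big(\frac{k+1+\mathrm i\tau}2\Big)\Big|^2.$$
In particular $M_0=\frac\pi{2\cosh(\pi\tau/2)}$ and $M_2=(1+\tau^2)M_0$. See \cite{yak} for these facts.

In polar coordinates $(r,\psi)$ on $\R^2$, consider the real ordinary differential operator
$$\mathcal L_\tau:=\prod_l\big((\tau+\mathrm il)^2-\partial_\psi^2\big),\qquad l\in\{1-m,3-m,\dots,m-1\}.$$

\begin{lem}\label{separate}
For $\tau>0$ and smooth $\chi$,
$$(1-\Delta)^m\big(r^{m-1}\Kb_{\mathrm i\tau}(r)\chi(\psi)\big)=r^{-m-1}\Kb_{\mathrm i\tau}(r)\,\mathcal L_\tau\chi(\psi).$$
\end{lem}

\begin{proof}
It suffices to take $\chi=\e^{a\psi}$ with $a\in\C$. After division by $\e^{a\psi}$, both sides are polynomials of degree $m$ in $a^2$ with the same leading coefficient. For $a=\tau+\mathrm il$, the function in brackets is the product of the polynomial $r^{m-1}\e^{\mathrm il\psi}$, of degree $m-1$, and the solution $v=\Kb_{\mathrm i\tau}(r)\e^{\tau\psi}$ of $(1-\Delta)v=0$. For a polynomial $q$ we have $(1-\Delta)(qv)=-2\nabla q\cdot\nabla v-v\Delta q$, so each application of $1-\Delta$ lowers the degree. Thus both sides vanish at the $m$ distinct values $a^2=(\tau+\mathrm il)^2$.
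\end{proof}

For $\tau\geq0$ the symbol of $\mathcal L_\tau$ is nonnegative on $\R$ and has finitely many zeros. Hence for each $\gamma>0$ there is a unique $y\in H^m_0(-\gamma/2,\gamma/2)$ with $\mathcal L_\tau y=1$. It is even and depends smoothly on $(\tau,\gamma)$. Put
$$I(\tau,\gamma):=\int_{-\gamma/2}^{\gamma/2}y\,\rd\psi,\qquad\mathcal R(\tau,\theta):=I(\tau,\pi+\theta)-I(\tau,\pi)-\theta\,\partial_\gamma I(\tau,\pi).$$
We claim that
\begin{equation}\label{Idecay}
|\partial_\gamma^2I|+|\partial_\gamma^3I|\lesssim\jb{\tau}^C\e^{-\pi\tau}\qquad(\tau\geq0,\ \pi\leq\gamma\leq2\pi).
\end{equation}
Only large $\tau$ need an argument. For $0\leq k<m$, let $E_k$ solve $\prod_l(\partial_s+\tau+\mathrm il)E_k=0$ with $E_k^{(j)}(0)=\delta_{jk}$ for $j<m$. Then $\e^{\tau s}E_k(s)$ is a trigonometric polynomial whose coefficients are polynomials in $\tau$. We have
$$(\mathcal L_\tau1)\,y=1-\sum_ka_k\big(E_k(\gamma/2+\psi)+E_k(\gamma/2-\psi)\big),$$
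where $a_j+(-1)^j\sum_kE_k^{(j)}(\gamma)a_k=\delta_{j0}$. So $(\mathcal L_\tau1)I$ equals $\gamma-2\int_0^\infty E_0$ up to a term which, together with its $\gamma$-derivatives, is $O(\tau^C\e^{-\gamma\tau})$. This proves \eqref{Idecay}.

\begin{prop}\label{oddformula}
For $n=2m-1\geq3$ and $0<\theta<\pi$,
$$\beta_n(\theta)=\frac{m^2}2\theta-\int_0^\infty M_m(\tau)^2\,\mathcal R(\tau,\theta)\,\rd\varpi(\tau).$$
\end{prop}

\begin{proof}
Let $\gamma=\pi+\theta$ with $\theta\in[0,\pi)$, and write $\R^2\setminus W_\theta=\{|\psi|<\gamma/2\}$. The function $g=1-u_{W_\theta}$ is bounded and uniformly locally in $H^m(\R^2)$. It vanishes on $W_\theta$ and solves $(1-\Delta)^mg=1$ elsewhere. Poincar\'e's inequality on circles gives $r^{j-m}\nabla^jg\in L^2(B_1)$ for $0\leq j\leq m$.

Put $h=r^{1-m}g$. Then $h\in L^2(\frac{\rd r}r\rd\psi)$, since $m\geq2$. For $j\leq m$, the derivative $\partial_\psi^jh$ lies in this space on $r<1$, and in a polynomially weighted version of it on $r>1$, where $\Kb_{\mathrm i\tau}$ decays exponentially. Consequently $\hat h(\tau,\cdot)\in H^m_0(-\gamma/2,\gamma/2)$ for almost every $\tau$.

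Test the equation for $g$ against $r^{m-1}\Kb_{\mathrm i\tau}(r)\chi(\psi)$, with $\chi\in C_c^\infty(-\gamma/2,\gamma/2)$, cut off smoothly for $r<2\rho$. For $\tau>0$ all functions $(r\partial_r)^j\Kb_{\mathrm i\tau}$ are bounded. So the terms containing derivatives of the cutoff are $O(\iint_{\rho<r<2\rho}|h|\frac{\rd r}r\rd\psi)$, which tends to $0$ with $\rho$. Lemma \ref{separate} gives $\mathcal L_\tau\hat h=M_m(\tau)$ for almost every $\tau$, that is,
\begin{equation}\label{hhat}
\hat h=M_m\,y.
\end{equation}
Thus $r^{1-m}\int g\,\rd\psi$ has transform $M_mI(\cdot,\gamma)$.

By \eqref{Idecay}, $M_m\mathcal R(\cdot,\theta)\in L^1(\rd\varpi)\cap L^2(\rd\varpi)$. It follows that $M_m\partial_\gamma I(\cdot,\pi)\in L^2(\rd\varpi)$ as well. Inverting the transform, we find
$$\int_{-\gamma/2}^{\gamma/2}u_{W_\theta}\,\rd\psi-\int_{-\pi/2}^{\pi/2}u_{W_0}\,\rd\psi=\theta\Psi(r)-r^{m-1}\int_0^\infty\Kb_{\mathrm i\tau}(r)M_m\mathcal R\,\rd\varpi,$$
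with a function $\Psi$ independent of $\theta$. Integrate against $r\,\rd r$. Fubini's theorem applies to the last term, since $|\Kb_{\mathrm i\tau}|\leq\Kb_0$. The limit \eqref{betalim} exists, so $\beta_n(\theta)=a\theta-\int M_m^2\mathcal R\,\rd\varpi$ for a constant $a$. The integral is $O(\theta^2)$ by \eqref{Idecay}, and Lemma \ref{smallangle} gives $a=m^2/2$.
\end{proof}

\begin{cor}
For $n=2m-1\geq3$, $\beta_n(\theta)=\frac{m^2}2\theta-\frac m{3\pi}\theta^2+O(\theta^3)$.
\end{cor}

\begin{proof}
Put $\alpha=\gamma/2$, $b=y^{(m)}(\alpha)$ and $\dot y=\partial_\alpha y$. Both $y'$ and $\dot y$ are annihilated by $\mathcal L_\tau$, and their derivatives of order less than $m-1$ vanish at $\pm\alpha$. The function $y'$ is odd and $\dot y$ is even. Their derivatives of order $m-1$ at $\alpha$ are $b$ and $-b$. Integration by parts gives $\partial_\alpha I=\int\dot y\,\mathcal L_\tau y=2b^2$. Hence $\partial_\gamma I=b^2$ and $\partial_\gamma^2I=b\,\partial_\alpha b$.

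Let $\gamma=\pi$ and $\tau>0$. The functions $\e^{\pm\tau\psi}\cos^{m-1}\psi$ are annihilated by $\mathcal L_\tau$. By uniqueness,
$$y'+\dot y=b\,\frac{(-\cos\psi)^{m-1}}{(m-1)!}\left(\frac{\sinh\tau\psi}{\sinh(\pi\tau/2)}-\frac{\cosh\tau\psi}{\cosh(\pi\tau/2)}\right).$$
Therefore $\partial_\alpha b=(y'+\dot y)^{(m)}(\pi/2)=2m\tau b/\sinh(\pi\tau)$.

For $\gamma=\pi$ we also know that $h=r^{1-m}(1-\varphi(r\cos\psi))$, so $\partial_\psi^mh(r,\pi/2)=(-1)^mr$. By \eqref{hhat}, $M_m^2b^2=M_0^2$. Altogether,
$$\int_0^\infty M_m^2\,\partial_\gamma^2I(\tau,\pi)\,\rd\varpi=m\int_0^\infty\frac{\tau^2\,\rd\tau}{\cosh^2(\pi\tau/2)}=\frac{2m}{3\pi}.$$
The claim follows from Proposition \ref{oddformula}, Taylor's formula and \eqref{Idecay}.
\end{proof}

\begin{proof}[Proof of \eqref{beta3}]
Let $m=2$. Then $1-(1+\tau^2)^2y$ is the linear combination of $\cosh((\tau\pm\mathrm i)\psi)$ with value $1$ and derivative $0$ at $\psi=\gamma/2$. Integrating it, we get $(1+\tau^2)^2I=\gamma-J$, where
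$$J(\tau,\gamma)=\frac{4\tau}{1+\tau^2}\,\frac{\cosh\gamma\tau-\cos\gamma}{\sinh\gamma\tau+\tau\sin\gamma},\qquad\partial_\gamma J=\frac{4\tau\sin\gamma\,\sinh\gamma\tau}{(\sinh\gamma\tau+\tau\sin\gamma)^2}.$$
We have $\partial_\gamma J(\tau,\pi)=0$ and $(1+\tau^2)^{-2}M_2^2\,\rd\varpi=\tau\tanh(\pi\tau/2)\,\rd\tau$. So Proposition \ref{oddformula} reads
$$\beta_3(\theta)=2\theta+\int_0^\infty\tau\tanh(\pi\tau/2)\big(J(\tau,\pi+\theta)-J(\tau,\pi)\big)\,\rd\tau.$$
This is the formula in \eqref{beta3}. The inequality holds because $\partial_\gamma J<0$ for $\pi<\gamma<2\pi$.
\end{proof}

\begin{remark}
As $\theta\to\pi$, formula \eqref{beta3} tends to $2\pi-4\int_0^\infty\frac{\tau^2\,\rd\tau}{(1+\tau^2)\cosh\pi\tau}=6$. A body in $\R^3$ collapsed to a planar domain would thus have the edge term $\frac{6}{8\pi}R$ per unit length of its rim. This agrees with the perimeter term $\frac3{4\pi}R$ for $n=2$, which is an independent check on the computation.
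\end{remark}

\end{document}
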